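\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\cA}{\mathscr{A}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cM}{\mathscr{M}}
\newcommand{\cN}{\mathscr{N}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cW}{\mathscr{W}}
\newcommand{\cX}{\mathscr{X}}
\newcommand{\cY}{\mathscr{Y}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Db}{\cD^{\mathrm{b}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gldim}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\fp}{\mathsf{mod}}
\setlist[enumerate]{label={\rm(\roman*)},itemsep=3pt}

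\numberwithin{equation}{section}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Setup}[Lemma]{Setup}
\newtheorem{Remark}[Lemma]{Remark}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{7pt}

\title[Hearts and tilts of higher aisles]{Hearts and tilts of aisles in higher homological algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Aisle, cluster tilting subcategory, heart, intermediate t-structure, $n$-abelian category, $(n+2)$-angulated category, torsion class}

\subjclass[2020]{16G10, 18E10, 18E40, 18G80}

\begin{abstract}
Let $n \geqslant 2$. For an $n$-representation finite algebra, J\o rgensen found a bijection between torsion classes in the associated $n$-abelian category and intermediate aisles in the associated $(n+2)$-angulated category. He asked whether this extends to general $n$-abelian categories, and whether aisles have $n$-abelian hearts.

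\medskip
\noindent
We associate a heart to every aisle in an $(n+2)$-angulated category with split idempotents, and prove that the intermediate aisles are in bijection with the torsion classes in the heart. The heart is $n$-abelian precisely when a splitting condition holds, and the $n$-abelian categories which occur as hearts are precisely those of global dimension at most $n$.

\medskip
\noindent
For an $n$-abelian category of arbitrary global dimension, we show that the bijection survives when the aisles are taken in the derived category of the ambient abelian category. No finiteness conditions are imposed.
\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}
\label{sec:introduction}

The heart of a t-structure is an abelian category \cite{BBD}, and its torsion classes parametrise the aisles which lie between the given aisle and its suspension, see \cite[thm.\ 3.1]{BR}, \cite[prop.\ 2.1]{HRS}, \cite[prop.\ 2.1]{W}. This paper determines what becomes of these two facts in Iyama's higher homological algebra \cite{I07}, \cite{I11}. There, abelian and triangulated categories are replaced by the $n$-abelian categories of Jasso \cite{Ja} and the $(n+2)$-angulated categories of Geiss, Keller, and Oppermann \cite{GKO}.

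We fix an integer $n \geqslant 2$. All categories are essentially small, and all $(n+2)$-angulated categories have split idempotents. The following notions are due to J\o rgensen.

\begin{Definition}[{Torsion classes and aisles \cite[defs.\ 0.1 and 0.7]{Jo}}]
\label{def:torsion}
Given a subcategory $\cU$, call a complex $v^\bullet = (v^1 \to \cdots \to v^n)$ {\em $\cU$-exact} if $0 \to \Hom(u,v^1) \to \cdots \to \Hom(u,v^n) \to 0$ is exact for all $u \in \cU$.

A subcategory $\cU$ of an $n$-abelian category is a {\em torsion class} if every object $m$ sits in an $n$-exact sequence $0 \to u \to m \to v^1 \to \cdots \to v^n \to 0$ with $u \in \cU$ and $v^\bullet$ being $\cU$-exact. It is {\em splitting} if $u \to m$ is always a split monomorphism.

A subcategory $\cX$ of an $(n+2)$-angulated category is an {\em aisle} if it is closed under sums, summands, and $\Sigma^n$, and every object $c$ sits in an $(n+2)$-angle $x \to c \to y^1 \to \cdots \to y^n \to \Sigma^n x$ with $x \in \cX$ and $y^\bullet$ being $\cX$-exact.
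\hfill $\Box$
\end{Definition}

Let $\Lambda$ be a finite dimensional algebra with $\gldim \Lambda \leqslant n$ which has an $n$-cluster tilting module. It gives an $n$-abelian category $\cM(\Lambda)$ and an $(n+2)$-angulated category $\cC(\Lambda)$ with a standard aisle $\cC^{\leqslant 0}(\Lambda)$. J\o rgensen proved in \cite[thm.\ 7.5]{Jo} that the torsion classes in $\cM(\Lambda)$ are in bijection with the aisles between $\Sigma^n\cC^{\leqslant 0}(\Lambda)$ and $\cC^{\leqslant 0}(\Lambda)$. He raised two problems in \cite[sec.\ 0]{Jo}. The first is to extend the bijection to general $n$-abelian categories, which calls for an ``$n$-derived category''. The second is to associate a heart to a general aisle and decide if it is $n$-abelian.

Much has since been learnt about torsion classes. They were related to classic torsion classes in \cite{AJST}, characterised by closure properties in \cite{AHJKPT1}, and the splitting ones were described in \cite{BJS}. On the derived side, there are two results close to the above problems. Jasso and K\"ulshammer \cite{JK} found a $2$-abelian category whose derived category, if it exists, cannot be a $2$-cluster tilting subcategory of the ordinary derived category. August, Haugland, Jacobsen, Kvamme, Palu, and Treffinger \cite{AHJKPT2} gave an injective, generally non-surjective, map from functorially finite torsion classes over a finite dimensional algebra to $(n+1)$-term silting complexes. As far as we know, both problems have remained open. We answer them using the following definition.

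\begin{Definition}[Hearts]
\label{def:heart}
The {\em heart} of an aisle $\cX$ is the category $\cG = \cX/[\Sigma^n\cX]$ obtained by dividing by the morphisms which factor through $\Sigma^n\cX$.
\hfill $\Box$
\end{Definition}

The heart of $\cC^{\leqslant 0}(\Lambda)$ is $\cM(\Lambda)$. The first theorem shows that, in general, $\cG$ is the image of a cohomology functor.

\begin{Theorem}[=Theorem \ref{thm:heart}]
\label{thm:A}
Let $\cX$ be an aisle in an $(n+2)$-angulated category $\cC$. There is an abelian category $\cA$ and a functor $\cC \to \cA$ which sends $(n+2)$-angles to long exact sequences. It identifies $\cG$ with a generating and cogenerating full subcategory of $\cA$, and $\Ext^i_{\cA}(\cG,\cG) = 0$ for $1 \leqslant i \leqslant n-2$.
\end{Theorem}

The category $\cA$ depends only on the additive category $\cG$, see Remark \ref{rmk:intrinsic}. Hence so does the following notion. It agrees with Definition \ref{def:torsion} if $\cG$ is $n$-abelian, see Remark \ref{rmk:agree}.

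\begin{Definition}[Torsion classes in a heart]
\label{def:torsion_heart}
A subcategory $\cU \subseteq \cG$ is a {\em torsion class} if each $g \in \cG$ sits in a short exact sequence $0 \to u \to g \to w \to 0$ in $\cA$, with $u \in \cU$, such that
\begin{itemize}[leftmargin=50pt,itemsep=3pt]
\item[(T1)] $\Ext^i_{\cA}(\cU,w) = 0$ for $0 \leqslant i \leqslant n-1$,
\item[(T2)] $\Ext^{n-1}_{\cA}(g',u) \to \Ext^{n-1}_{\cA}(g',g)$ is injective for each $g' \in \cG$. \hfill $\Box$
\end{itemize}
\end{Definition}

Our main result extends J\o rgensen's bijection from the aisle $\cC^{\leqslant 0}(\Lambda)$ to every aisle in every $(n+2)$-angulated category.

\begin{Theorem}[=Theorem \ref{thm:bijection}]
\label{thm:B}
For each aisle $\cX$ with heart $\cG$, there is an order preserving bijection
\[
  \bigl\{\, \mbox{aisles $\cX'$ with } \Sigma^n\cX \subseteq \cX' \subseteq \cX \,\bigr\}
  \longleftrightarrow
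  \bigl\{\, \mbox{torsion classes } \cU \subseteq \cG \,\bigr\}.
\]
\end{Theorem}

The classic formula for the heart suggests a second candidate,
\[
  \cH = \{\, h \in \cX \,|\, \cC(\Sigma^n\cX,h) = 0 \,\},
\]
which is a full subcategory of $\cG$. Neither candidate need be $n$-abelian, see Section \ref{sec:example}, and we can say exactly when $\cG$ is.

\begin{Theorem}[=Theorems \ref{thm:n-abelian} and \ref{thm:gldim}]
\label{thm:C}
The following are equivalent for an aisle $\cX$.
\begin{enumerate}
\item $\cG$ is $n$-abelian.
\item $\cG$ is $n$-cluster tilting in $\cA$.
\item Each object of $\cX$ is the direct sum of an object of $\Sigma^n\cX$ and an object of $\cH$.
\item $\cH$ is $n$-abelian, and generates and cogenerates $\cA$.
\end{enumerate}
If they hold, then $\cH \simeq \cG$ and $\gldim \cA \leqslant n$.
\end{Theorem}

The bound on the global dimension has no counterpart for $n=1$, where every abelian category is a heart. It settles the existence of $n$-derived categories in the sense required by the first problem. Each $n$-abelian category $\cM$ is $n$-cluster tilting in an essentially unique abelian category $\cB$, see Theorem \ref{thm:cluster_tilting}, and we set $\gldim \cM = \gldim \cB$.

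\begin{Theorem}[=Theorem \ref{thm:derived}]
\label{thm:D}
An $n$-abelian category $\cM$ is equivalent to the heart of an aisle in some $(n+2)$-angulated category if and only if $\gldim \cM \leqslant n$.
\end{Theorem}

For instance, the $2$-abelian category of \cite{JK} has global dimension $4$, so it is not the heart of an aisle in any $4$-angulated category, algebraic or otherwise. In spite of this obstruction, there is a bijection for every $n$-abelian category if we use the triangulated category $\cD = \Db(\cB)$. Call the aisle $\cV$ of a t-structure on $\cD$ {\em adapted to $\cM$} if its cohomology functors satisfy $\HH^0_{\cV}(m) \in \cM$ and $\HH^1_{\cV}(m) = \cdots = \HH^{n-1}_{\cV}(m) = 0$ for each $m \in \cM$.

\begin{Theorem}[=Theorem \ref{thm:triangulated}]
\label{thm:E}
For each $n$-abelian category $\cM$, the assignment
\[
  \cU \mapsto \cD^{\leqslant -n} * \cU * \Sigma\cU * \cdots * \Sigma^{n-1}\cU
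\]
is a bijection from the torsion classes in $\cM$ to the aisles $\cV \subseteq \cD$ which are adapted to $\cM$ and satisfy $\cD^{\leqslant -n} \subseteq \cV \subseteq \cD^{\leqslant 0}$.
\end{Theorem}

Compared with the t-structures obtained from the silting complexes of \cite{AHJKPT2}, this needs neither an algebra nor functorial finiteness, and it identifies the image.

Two limitations should be mentioned. We do not know if the generation and cogeneration conditions can be removed from Theorem \ref{thm:C}(iv). Also, Theorem \ref{thm:D} is about hearts of aisles, and does not exclude weaker ways of embedding $\cM$ in an $(n+2)$-angulated category.

The construction of $\cA$ is modelled on Auslander's formula \cite{A} and its higher versions \cite{ENI}, \cite{K2}. The use of $\Ext$-vanishing to describe torsion classes comes from \cite[sec.\ 5]{Jo} and \cite{AJST}. For finite dimensional algebras, the ``if'' part of Theorem \ref{thm:D} follows from \cite[thm.\ 1.21]{I11} and \cite[thm.\ 1]{GKO}.

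Section \ref{sec:background} collects known results, and Section \ref{sec:closure} shows that aisles are closed under $n$-extensions. Sections \ref{sec:heart} through \ref{sec:triangulated} prove the five theorems in the order stated. Section \ref{sec:example} works out a heart which is not $n$-abelian.

Subcategories are full and closed under isomorphisms, and $\Ext$ means Yoneda $\Ext$. In a triangulated category, $\cU * \cW$ consists of the objects $e$ in triangles $u \to e \to w \to \Sigma u$ with $u \in \cU$, $w \in \cW$. References to \cite{Jo} use the numbering in which its introduction is Section 0.

\section{Background}
\label{sec:background}

We abbreviate ``$(n+2)$-angle'' to ``angle'', and need the following properties from \cite[def.\ 2.1 and prop.\ 2.5]{GKO}. The class of angles contains the trivial ones and is closed under isomorphisms, sums, summands, and rotation. Each morphism occurs in an angle. A commutative square between corresponding morphisms of two angles extends to a morphism of angles. The functors $\cC(c,-)$ and $\cC(-,c)$ send an angle, continued by $\Sigma^{\pm n}$, to a long exact sequence. In particular, the first morphism of an angle is a split monomorphism if and only if the last is zero.

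For $n$-abelian categories we refer to \cite[def.\ 3.1]{Ja}. Each morphism in such a category has an $n$-kernel, and an epimorphism together with any of its $n$-kernels is an $n$-exact sequence.

\begin{Theorem}
\label{thm:cluster_tilting}
Let $\cM$ be an additive subcategory of an abelian category $\cB$.
\begin{enumerate}
\item {\rm \cite[prop.\ 4.4]{K1}} $\cM$ is $n$-cluster tilting if and only if it is closed under summands, satisfies $\Ext^i(\cM,\cM) = 0$ for $1 \leqslant i \leqslant n-1$, and each $b \in \cB$ has exact sequences
\[
  0 \to m_n \to \cdots \to m_1 \to b \to 0, \qquad
  0 \to b \to m^1 \to \cdots \to m^n \to 0
\]
with $m_i, m^i \in \cM$. We call them a {\em resolution} and a {\em coresolution} of $b$.
\item {\rm \cite[thm.\ 3.16]{Ja}, \cite[sec.\ 2.1]{AHJKPT1}} In this case $\cM$ is $n$-abelian, and its $n$-exact sequences are the exact sequences in $\cB$ which consist of $n+2$ objects of $\cM$.
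\item {\rm \cite[thm.\ 4.7]{ENI}, \cite[prop.\ 4.8 and thm.\ 7.3]{K2}} Every $n$-abelian category arises in this way, and it determines $\cB$ up to equivalence.
\end{enumerate}
\end{Theorem}

\begin{Theorem}[{Geiss, Keller, and Oppermann \cite[thm.\ 1]{GKO}}]
\label{thm:GKO}
An $n$-cluster tilting subcategory $\cC$ of a triangulated category with $\Sigma^n\cC = \cC$ is $(n+2)$-angulated with $n$-suspension $\Sigma^n$.
\end{Theorem}

\begin{Theorem}[{Miyachi \cite[thm.\ 3.2]{M}}]
\label{thm:Miyachi}
Let $\cN$ be a Serre subcategory of an abelian category $\cB$. The quotient functor identifies $\Db(\cB/\cN)$ with the Verdier quotient of $\Db(\cB)$ by the complexes with cohomology in $\cN$.
\end{Theorem}

The next lemma is standard dimension shifting.

\begin{Lemma}
\label{lem:shift}
Let $g$ be an object of an abelian category, and assume that each object $e_p$ or $e^p$ below is annihilated by $\Ext^i(g,-)$ for $1 \leqslant i \leqslant n-1$.
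\begin{enumerate}
\item An exact sequence $0 \to e_n \to \cdots \to e_1 \to a \to 0$ stays exact under $\Hom(g,-)$.
\item If $0 \to a \to e^1 \to \cdots \to e^n \to 0$ is exact and $0 \leqslant i \leqslant n-1$, then $\Ext^i(g,a)$ is the cohomology of $\Hom(g,e^\bullet)$ at $e^{i+1}$.
\item If $0 \to e^0 \to \cdots \to e^{n+1} \to 0$ is exact with class $\varepsilon$, then there is an exact sequence
\[
  \Hom(g,e^n) \to \Hom(g,e^{n+1}) \xrightarrow{\varepsilon \circ -} \Ext^n(g,e^0) \to \Ext^n(g,e^1).
\]
\end{enumerate}
\end{Lemma}

\begin{Lemma}[{Compare \cite[lem.\ 5.3]{Jo}, \cite[thm.\ 1.1]{AJST}}]
\label{lem:torsion_Ext}
Let $\cM \subseteq \cB$ be $n$-cluster tilting. Then $\cU \subseteq \cM$ is a torsion class if and only if each $m \in \cM$ sits in an exact sequence $0 \to u \to m \to w \to 0$ with $u \in \cU$ and $\Ext^i_{\cB}(\cU,w) = 0$ for $0 \leqslant i \leqslant n-1$.
\end{Lemma}

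\begin{proof}
By Theorem \ref{thm:cluster_tilting}, the $n$-exact sequences beginning with a monomorphism $u \to m$ are given by the coresolutions $v^\bullet$ of its cokernel $w$. Apply Lemma \ref{lem:shift}(ii) to $v^\bullet$.
\end{proof}

Finally, a bounded complex $y^\bullet$ over an additive category is contractible if $\Hom(z,y^\bullet)$ is exact for each term $z$ of $y^\bullet$, and dually.

\section{Truncations and closure under $n$-extensions}
\label{sec:closure}

\begin{Setup}
\label{set:aisle}
In Sections \ref{sec:closure} through \ref{sec:n-abelian}, we fix an $(n+2)$-angulated category $\cC$ with split idempotents and an aisle $\cX \subseteq \cC$.
\hfill $\Box$
\end{Setup}

Consider an angle $x \xrightarrow{\xi} c \to y^1 \to \cdots \to y^n \to \Sigma^n x$. Here and in Section \ref{sec:heart}, the complex $y^\bullet$ is placed in degrees $0, \ldots, n-1$. For each $z \in \cC$, the long exact sequence gives
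\begin{equation}
\label{equ:cohomology}
  \HH^i\cC(z,y^\bullet) \cong
  \begin{cases}
    \Coker \cC(z,\xi) & \mbox{for } i = 0, \\
    0 & \mbox{for } 1 \leqslant i \leqslant n-2, \\
    \Ker \cC(z,\Sigma^n\xi) & \mbox{for } i = n-1.
  \end{cases}
\end{equation}
This proves the following form of \cite[lem.\ 1.7(ii)]{Jo}.

\begin{Lemma}
\label{lem:truncation}
A subcategory $\cX' \subseteq \cC$ closed under sums, summands, and $\Sigma^n$ is an aisle if and only if each $c \in \cC$ has an {\em $\cX'$-truncation}. By this we mean a morphism $\xi : x \to c$ with $x \in \cX'$ such that $\cC(z,\xi)$ is surjective for $z \in \cX'$ and injective for $z \in \Sigma^{-n}\cX'$.
\end{Lemma}

Write $\xi_c : \tau c \to c$ for the $\cX$-truncation of $c$. Since $\cX \subseteq \Sigma^{-n}\cX$, the map $\cC(z,\xi_c)$ is bijective for $z \in \cX$. So $\tau$ is right adjoint to the inclusion $\cX \to \cC$.

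The subcategory $\Sigma^n\cX$ is also an aisle. For $x \in \cX$ we write
\[
  \iota_x : x^- \to x
\]
for the $\Sigma^n\cX$-truncation. It is functorial in $x$, and $\cC(z,\iota_x)$ is injective for $z \in \cX$ and bijective for $z \in \Sigma^n\cX$. Consequently,
\begin{equation}
\label{equ:G}
  \cG(z,x) = \Coker \cC(z,\iota_x) \quad \mbox{for } z,x \in \cX.
\end{equation}
The objects of $\cH$ are those with $h^- = 0$, so $\cG(z,h) = \cC(z,h)$ for $h \in \cH$.

\begin{Lemma}
\label{lem:closure}
Each morphism $\delta : x'' \to \Sigma^n x'$ with $x',x'' \in \cX$ is the last morphism of an angle whose objects are all in $\cX$. Each morphism in $\cX$ is the first morphism of such an angle.
\end{Lemma}

\begin{proof}
The second claim follows by applying the first to the $n$-suspension of the morphism and rotating. For the first, choose any angle
\begin{equation}
\label{equ:old_angle}
  x' \xrightarrow{d^0} y^1 \xrightarrow{d^1} \cdots \to y^n \xrightarrow{d^n} x'' \xrightarrow{\delta} \Sigma^n x'.
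\end{equation}
For $c \in \cC$, the only cohomology groups of $\cC(y^\bullet,c)$ are $\Coker \cC(\delta,c)$ at $y^n$ and $\Ker \cC(\Sigma^{-n}\delta,c)$ at $y^1$. The morphism $\xi_c$ induces bijections under $\cC(z,-)$ for $z = x', x'', \Sigma^n x'$, and an injection for $z = \Sigma^{-n}x''$. Hence $\cC(y^\bullet,\tau c) \to \cC(y^\bullet,c)$ is a quasi-isomorphism.

Set $z^\bullet = \tau y^\bullet$, with differential $\partial$, and let $\varepsilon : z^\bullet \to y^\bullet$ be the chain map given by truncation. Taking $c = y^1, \ldots, y^n$ shows that the map of total Hom complexes $\Hom^\bullet(y^\bullet,z^\bullet) \to \Hom^\bullet(y^\bullet,y^\bullet)$ is a quasi-isomorphism. So there is a chain map $\sigma : y^\bullet \to z^\bullet$ with $\varepsilon\sigma$ homotopic to the identity. By adjointness, $\Hom^\bullet(z^\bullet,\varepsilon)$ is an isomorphism of complexes. Since $\varepsilon(\id - \sigma\varepsilon)$ is null homotopic, we get
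\[
  \id - \sigma\varepsilon = \partial s + s\partial
\]
for morphisms $s^i : z^i \to z^{i-1}$ with $2 \leqslant i \leqslant n$. Consider the sequence
\begin{equation}
\label{equ:new_angle}
  x' \xrightarrow{\sigma^1 d^0} z^1 \to \cdots \to z^n \xrightarrow{d^n\varepsilon^n} x'' \xrightarrow{\delta} \Sigma^n x'.
\end{equation}
The homotopy between $\varepsilon\sigma$ and the identity gives $\varepsilon^1\sigma^1 d^0 = d^0$ and $d^n\varepsilon^n\sigma^n = d^n$. So $\varepsilon$ and $\sigma$ extend by identities to morphisms between \eqref{equ:new_angle} and \eqref{equ:old_angle}.

For $2 \leqslant i \leqslant n$, let $T_i$ be the trivial angle with $z^i$ in positions $i-1$ and $i$. There is a morphism from \eqref{equ:new_angle} to $T_i$ with components $\partial^{i-1}, \id$, and one in the other direction with components $s^i, \partial^{i-1}s^i$. The displayed homotopy formula shows that these morphisms, together with $\varepsilon$ and $\sigma$, make \eqref{equ:new_angle} a retract of the sum of \eqref{equ:old_angle} and the $T_i$. Since idempotents split, it is a direct summand, hence an angle.
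\end{proof}

\section{The abelian category associated to an aisle}
\label{sec:heart}

We keep Setup \ref{set:aisle}. This section proves Theorem \ref{thm:A}.

Applying $\tau$ to a weak kernel in $\cC$ gives a weak kernel in $\cX$. Hence the category $\fp\cX$ of finitely presented contravariant additive functors on $\cX$ is abelian. For $c \in \cC$, it contains the projective object
\[
  P_c = \cC(-,c)|_{\cX} \cong \cX(-,\tau c),
\]
and $c \mapsto P_c$ sends angles to long exact sequences. For $x \in \cX$ set $Q_x = P_x/P_{x^-}$. Define
\[
  \cN = \{\, N \in \fp\cX \,|\, N \mbox{ embeds in $P_b$ for some } b \in \Sigma^n\cX \,\}.
\]

\begin{Lemma}
\label{lem:N}
Let $N \in \cN$ and $x \in \cX$.
\begin{enumerate}
\item $\Ext^i(N,P_x) = 0$ for $1 \leqslant i \leqslant n$.
\item $\Hom(N,P_{x^-}) \to \Hom(N,P_x)$ is bijective.
\item $\cN$ consists of the $F \in \fp\cX$ with $\Hom(F,Q_z) = 0$ for all $z \in \cX$. It is a Serre subcategory.
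\end{enumerate}
\end{Lemma}

\begin{proof}
The functor $N$ is the image of $P_\beta$ for a morphism $\beta : x_0 \to b$ with $x_0 \in \cX$ and $b \in \Sigma^n\cX$. Lemma \ref{lem:closure} gives an angle
\[
  \Sigma^{-n}b \to x_n \to \cdots \to x_1 \to x_0 \xrightarrow{\beta} b
\]
in $\cX$. So $P_{\Sigma^{-n}b} \to P_{x_n} \to \cdots \to P_{x_0}$ is the beginning of a projective resolution of $N$. Applying $\cC(-,x)$ to the angle proves (i).

The map in (ii) is injective because $P_{x^-} \subseteq P_x$. A morphism $N \to P_x$ is given by a morphism $x_0 \to x$ which vanishes on $x_1$, and hence factors through $\beta$. Every morphism $b \to x$ factors through $\iota_x$, so the map in (ii) is surjective.

Parts (i) and (ii) and the sequence $0 \to P_{z^-} \to P_z \to Q_z \to 0$ give $\Hom(N,Q_z) = 0$. Conversely, let $F = \Coker P_f$ for a morphism $f$ in $\cX$. Completing $f$ to an angle in $\cX$ embeds $F$ in some $P_y$ with $y \in \cX$. If $\Hom(F,Q_y) = 0$, then $F \subseteq P_{y^-}$, so $F \in \cN$. This description shows that $\cN$ is closed under quotients and extensions. It is closed under subobjects by definition.
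\end{proof}

\begin{Definition}
\label{def:A}
Set $\cA = (\fp\cX)/\cN$, and for $c \in \cC$ let $\ov{c}$ be the image of $P_c$ in $\cA$.
\hfill $\Box$
\end{Definition}

The functor $c \mapsto \ov{c}$ sends angles to long exact sequences. We have $\ov{c} \cong \ov{\tau c}$, and $\ov{c} = 0$ if $c \in \Sigma^n\cX$ or $c \in \Sigma^{-n}\cH$. The following is the main computation of the paper.

\begin{Proposition}
\label{pro:Ext}
Let $\xi : x' \to x$ be a morphism in $\cX$ such that $\cC(z,\xi)$ is injective for $z \in \cX$ and surjective for $z \in \Sigma^n\cX$. Then $\ov{\xi}$ is monic, and $w = \Coker \ov{\xi}$ satisfies
\[
  \Ext^i_{\cA}(\ov{z},w) \cong
  \begin{cases}
    \Coker \cC(z,\xi) & \mbox{for } i = 0, \\
    0 & \mbox{for } 1 \leqslant i \leqslant n-2, \\
    \Ker \cC(z,\Sigma^n\xi) & \mbox{for } i = n-1,
  \end{cases}
\]
for each $z \in \cX$. The isomorphisms are natural with respect to commutative squares between such morphisms $\xi$. For $i = 0$, the isomorphism is induced by the functor $c \mapsto \ov{c}$.
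\end{Proposition}

\begin{proof}
Use Lemma \ref{lem:closure} to get an angle $x' \xrightarrow{\xi} x \to y^1 \to \cdots \to y^n \to \Sigma^n x'$ in $\cX$. Since $P_\xi$ is monic and $\ov{\Sigma^n x'} = 0$, the sequence
\begin{equation}
\label{equ:exact_in_A}
  0 \to \ov{x'} \to \ov{x} \to \ov{y^1} \to \cdots \to \ov{y^n} \to 0
\end{equation}
is exact. So the complex $Y = P_{y^\bullet}$ becomes isomorphic to $w$ in $\Db(\cA)$.

By Equation \eqref{equ:cohomology}, the complex $y^\bullet$ is $\Sigma^n\cX$-exact. Hence so is $(y^\bullet)^-$, and since its terms are in $\Sigma^n\cX$,
\begin{equation}
\label{equ:contractible}
  (y^\bullet)^- \mbox{ is contractible.}
\end{equation}
Let $N \in \cN$, and let $[-,-]$ denote morphisms in $\Db(\fp\cX)$. Consider the spectral sequence $E_1^{pq} = \Ext^q(N,Y^p) \Rightarrow [N,\Sigma^{p+q}Y]$, where $0 \leqslant p \leqslant n-1$. The rows $q = 1, \ldots, n$ vanish by Lemma \ref{lem:N}(i). The row $q = 0$ is exact by Lemma \ref{lem:N}(ii) and \eqref{equ:contractible}. So $[N,\Sigma^jY] = 0$ for $j \leqslant n$. It follows that
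\begin{equation}
\label{equ:L}
  [L,\Sigma^jY] = 0 \quad \mbox{for } j \leqslant n
\end{equation}
whenever the cohomology of $L$ is in $\cN$ and concentrated in degrees $\leqslant 0$.

By Theorem \ref{thm:Miyachi}, the group $\Ext^i_{\cA}(\ov{z},w)$ is the colimit of the groups $[R,\Sigma^iY]$ over the morphisms $R \to P_z$ whose cone $L$ has cohomology in $\cN$. The cohomology of $R$ in positive degrees is in $\cN$, so $R$ can be replaced by its standard truncation to degrees $\leqslant 0$. After this, \eqref{equ:L} applies to $L$. For $i \leqslant n-1$, the outer terms of the exact sequence
\[
  [L,\Sigma^iY] \to [P_z,\Sigma^iY] \to [R,\Sigma^iY] \to [L,\Sigma^{i+1}Y]
\]
therefore vanish. So the canonical map
\[
  \HH^i\cC(z,y^\bullet) = [P_z,\Sigma^iY] \to \Ext^i_{\cA}(\ov{z},w)
\]
is bijective, and Equation \eqref{equ:cohomology} gives the formula. Naturality holds because commutative squares extend to morphisms of angles.
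\end{proof}

\begin{Theorem}
\label{thm:heart}
The functor $c \mapsto \ov{c}$ identifies $\cG$ with a full subcategory of $\cA$, equal to the essential image of $\cC$. Each $a \in \cA$ is a quotient of an object of $\cG$, and has an exact sequence $0 \to a \to g^1 \to \cdots \to g^n \to 0$ with $g^i \in \cG$. We have $\Ext^i_{\cA}(\cG,\cG) = 0$ for $1 \leqslant i \leqslant n-2$, and for $z,x \in \cX$ there is an isomorphism, natural in $x$,
\begin{equation}
\label{equ:top_Ext}
  \Ext^{n-1}_{\cA}(\ov{z},\ov{x}) \cong \Ker \cC(z,\Sigma^n\iota_x).
\end{equation}
\end{Theorem}

\begin{proof}
Apply Proposition \ref{pro:Ext} to $\xi = \iota_x$, for which $w = \ov{x}$. By Equation \eqref{equ:G}, the case $i = 0$ says that $\cG \to \cA$ is fully faithful. The other cases give the claims about $\Ext$.

Each $a \in \cA$ is the cokernel of $\ov{f}$ for a morphism $f : x_1 \to x_0$ in $\cX$. An angle $x_1 \xrightarrow{f} x_0 \to y^1 \to \cdots \to y^n \to \Sigma^n x_1$ gives the required exact sequence with $g^i = \ov{y^i}$.
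\end{proof}

\begin{Remark}
\label{rmk:intrinsic}
The category $\fp\cG$ is the Serre subcategory of $\fp\cX$ consisting of the functors which vanish on $\Sigma^n\cX$, and $\cG(-,x) = Q_x$. If $F \in \fp\cX$ is a quotient of $P_x$, then the image of $P_{x^-}$ in $F$ is in $\cN$, and the quotient by this image is in $\fp\cG$. Hence $\cA \simeq (\fp\cG)/(\cN \cap \fp\cG)$. By Lemma \ref{lem:N}(iii), the denominator consists of the functors with no non-zero morphisms to representable $\cG$-modules. So $\cA$ depends only on $\cG$.
\hfill $\Box$
\end{Remark}

\section{Bijection between intermediate aisles and torsion classes in the heart}
\label{sec:bijection}

We keep Setup \ref{set:aisle} and view $\cG$ as a subcategory of $\cA$. This section proves Theorem \ref{thm:B}. We first translate condition (T2) into a splitting property in $\cC$.

\begin{Lemma}
\label{lem:lift}
Let $f : u \to x$ be a morphism in $\cX$ such that $\ov{f}$ is monic and $\Ext^{n-1}_{\cA}(g',\ov{f})$ is injective for each $g' \in \cG$. Then there is a direct summand $x'$ of $u \oplus x^-$ and a morphism $\xi : x' \to x$ which satisfies the hypotheses of Proposition \ref{pro:Ext} and has $\Coker \ov{\xi} = \Coker \ov{f}$.
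\end{Lemma}

\begin{proof}
Consider the complex
\[
  u^- \xrightarrow{\;j\;} u \oplus x^- \xrightarrow{\;k\;} x, \qquad
  j = \begin{pmatrix} \iota_u \\ -f^- \end{pmatrix}, \quad k = (f,\iota_x).
\]
It is exact in the middle under $\cC(z,-)$ for $z \in \cX$. Indeed, suppose $f\alpha + \iota_x\beta = 0$. Then $\ov{f}\ov{\alpha} = 0$, so $\ov{\alpha} = 0$ and $\alpha = \iota_u\alpha'$ for some $\alpha'$. Now $\iota_x(f^-\alpha' + \beta) = 0$ gives $\beta = -f^-\alpha'$.

By the naturality of \eqref{equ:top_Ext}, the hypothesis on $\Ext^{n-1}$ says that $\cC(z,\Sigma^nf^-)$ is injective on $\Ker\cC(z,\Sigma^n\iota_u)$. In other words, $\cC(z,\Sigma^nj)$ is injective for each $z \in \cX$. Complete $j$ to an angle in $\cX$ by Lemma \ref{lem:closure}. Its last morphism starts at an object of $\cX$ and is annihilated by $\Sigma^nj$, so it is zero. Hence $j$ is a split monomorphism.

Let $x'$ be the cokernel of $j$, and let $\xi : x' \to x$ be induced by $k$. The exactness shown above makes $\cC(z,\xi)$ injective for $z \in \cX$. It is surjective for $z \in \Sigma^n\cX$ because $\iota_x$ factors through $\xi$. Finally, $\ov{\xi}$, $\ov{k}$, and $\ov{f}$ have the same image since $\ov{x^-} = 0$.
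\end{proof}

\begin{Theorem}
\label{thm:bijection}
Sending $\cX'$ to its essential image $\ov{\cX'}$ is a bijection from the aisles with $\Sigma^n\cX \subseteq \cX' \subseteq \cX$ to the torsion classes in $\cG$. The inverse sends $\cU$ to
\[
  \cX(\cU) = \{\, x \in \cX \,|\, \ov{x} \in \cU \,\}.
\]
\end{Theorem}

\begin{proof}
Let $\cX'$ be an intermediate aisle. For $x \in \cX$, let $\xi : x' \to x$ be the $\cX'$-truncation. Proposition \ref{pro:Ext} applies because $\Sigma^n\cX \subseteq \cX'$ and $\cX \subseteq \Sigma^{-n}\cX'$. It gives an exact sequence $0 \to \ov{x'} \to \ov{x} \to w \to 0$, and the defining properties of a truncation give (T1) for $\ov{\cX'}$.

Condition (T2) is equivalent to the surjectivity of $\Ext^{n-2}_{\cA}(\ov{z},\ov{x}) \to \Ext^{n-2}_{\cA}(\ov{z},w)$ for $z \in \cX$. If $n \geqslant 3$, then the target is zero by Proposition \ref{pro:Ext}. If $n = 2$, then the proposition says that each morphism $\ov{z} \to w$ is induced by a morphism $z \to x$. So $\ov{\cX'}$ is a torsion class.

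If $x \in \cX$ satisfies $\ov{x} \cong \ov{x'}$ with $x' \in \cX'$, then $\id_x$ is the sum of a morphism factoring through $x'$ and one factoring through $x^-$. So $x$ is a summand of $x' \oplus x^- \in \cX'$. This proves $\cX(\ov{\cX'}) = \cX'$.

Conversely, let $\cU \subseteq \cG$ be a torsion class and set $\cX' = \cX(\cU)$. Clearly $\ov{\cX'} = \cU$, and it remains to show that $\cX'$ is an intermediate aisle. If $g \in \cG$ is a summand of a finite sum of objects of $\cU$, then the epimorphism $g \to w$ of Definition \ref{def:torsion_heart} is zero by (T1), so $g \in \cU$. Hence $\cX'$ is closed under sums and summands, and $\Sigma^n\cX' \subseteq \Sigma^n\cX \subseteq \cX'$.

Let $x \in \cX$. The torsion sequence of $\ov{x}$ can be written
\[
  0 \to \ov{u} \xrightarrow{\ov{f}} \ov{x} \to w \to 0
\]
for a morphism $f : u \to x$ with $u \in \cX'$. By (T2), Lemma \ref{lem:lift} applies. It gives $\xi : x' \to x$ with $x' \in \cX'$ and $\Coker\ov{\xi} = w$. For $z \in \cX'$, condition (T1) and Proposition \ref{pro:Ext} give
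\[
  \Coker\cC(z,\xi) = 0, \qquad \Ker\cC(z,\Sigma^n\xi) = 0.
\]
So $\xi$ is an $\cX'$-truncation of $x$. For general $c \in \cC$, the composition of $\xi_c : \tau c \to c$ with an $\cX'$-truncation of $\tau c$ is an $\cX'$-truncation, because $\cX' \subseteq \cX$. Lemma \ref{lem:truncation} completes the proof.
\end{proof}

\section{$n$-abelian hearts and their global dimension}
\label{sec:n-abelian}

We keep Setup \ref{set:aisle}. This section proves Theorem \ref{thm:C}.

\begin{Theorem}
\label{thm:n-abelian}
Conditions {\rm (i)--(iv)} of Theorem \ref{thm:C} are equivalent to each other and to
\begin{enumerate}[start=5]
\item $\Ext^{n-1}_{\cA}(\cG,\cG) = 0$.
\end{enumerate}
If they hold, then $\cH \to \cG$ is an equivalence.
\end{Theorem}

\begin{proof}
For $x \in \cX$, fix an angle in $\cX$,
\[
  x^- \xrightarrow{\iota_x} x \to y^1 \to \cdots \to y^n \xrightarrow{\varphi} \Sigma^nx^-.
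\]

(iii)$\Leftrightarrow$(v): Condition (iii) says that each $\iota_x$ is a split monomorphism, that is, each $\varphi$ is zero. Since $y^n \in \cX$, we have $\varphi = 0$ if and only if $\cC(z,\Sigma^n\iota_x)$ is injective for all $z \in \cX$. Now use \eqref{equ:top_Ext}.

Condition (iii) implies that the fully faithful functor $\cH \to \cG$ is dense, which is the last claim of the theorem.

(iii)$\Rightarrow$(ii): We check Theorem \ref{thm:cluster_tilting}(i). Idempotents split in $\cG \simeq \cH$, so $\cG$ is closed under summands in $\cA$. The $\Ext$-vanishing holds by (v) and Theorem \ref{thm:heart}, which also supplies coresolutions. In particular, each $a \in \cA$ is the kernel of $\ov{f}$ for a morphism $f : h \to h'$ in $\cH$. Choose an angle $\Sigma^{-n}h' \to c_n \to \cdots \to c_1 \to h \xrightarrow{f} h'$. Since $\ov{\Sigma^{-n}h'} = 0$, it gives a resolution $0 \to \ov{c_n} \to \cdots \to \ov{c_1} \to a \to 0$.

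(ii)$\Rightarrow$(i): This is Theorem \ref{thm:cluster_tilting}(ii).

(i)$\Rightarrow$(v): Let $z \in \cX$. By \eqref{equ:G} and \eqref{equ:contractible}, the map $\cC(z,y^\bullet) \to \cG(z,y^\bullet)$ is a quasi-isomorphism. So \eqref{equ:cohomology} and \eqref{equ:top_Ext} give an exact sequence
\[
  0 \to \cG(z,x) \to \cG(z,y^1) \to \cdots \to \cG(z,y^n) \to \Ext^{n-1}_{\cA}(\ov{z},\ov{x}) \to 0.
\]
The morphism $\ov{y^{n-1}} \to \ov{y^n}$ is epic by \eqref{equ:exact_in_A}. We have just shown that it has the $n$-kernel $0 \to \ov{x} \to \ov{y^1} \to \cdots \to \ov{y^{n-1}}$, whose first object is zero. By (i), the two form an $n$-exact sequence. Hence $\Hom(-,g)$ makes the complex $\ov{x} \to \ov{y^1} \to \cdots \to \ov{y^n}$ exact at every term, for each $g \in \cG$. The complex is therefore contractible, and $\Ext^{n-1}_{\cA}(\ov{z},\ov{x}) = 0$.

(ii)$\Rightarrow$(iv): We have proved (ii)$\Rightarrow$(i)$\Rightarrow$(v)$\Rightarrow$(iii), so $\cH \simeq \cG$ and (iv) follows.

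(iv)$\Rightarrow$(v): Theorem \ref{thm:heart} gives $\Ext^i_{\cA}(\cG,\cH) = 0$ for $1 \leqslant i \leqslant n-1$, because $h^- = 0$ for $h \in \cH$. Let $g \in \cG$. Since $\cH$ cogenerates, $g$ is the kernel of a morphism in $\cH$. Since $\cH$ generates, an $n$-kernel of that morphism gives an exact sequence $0 \to \ov{h_n} \to \cdots \to \ov{h_1} \to g \to 0$ with $h_i \in \cH$. By Lemma \ref{lem:shift}(i), the object $g$ is a summand of $\ov{h_1}$. Hence $\Ext^{n-1}_{\cA}(\cG,g) = 0$.
\end{proof}

\begin{Remark}
\label{rmk:agree}
If $\cG$ is $n$-abelian, then (v) makes (T2) vacuous. By (ii) and Lemma \ref{lem:torsion_Ext}, Definitions \ref{def:torsion} and \ref{def:torsion_heart} then give the same torsion classes.
\hfill $\Box$
\end{Remark}

\begin{Lemma}
\label{lem:hereditary}
Assume that $\cG$ is $n$-abelian, and let $h \in \cH$ and $x \in \cX$.
\begin{enumerate}
\item $\cC(h,\Sigma^{2n}x) = 0$.
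\item There is an isomorphism $\theta : \cC(h,\Sigma^nx) \to \Ext^n_{\cA}(\ov{h},\ov{x})$, natural in $x$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We use the following observation twice. If $y \to h$ is a morphism in $\cX$ such that $\ov{y} \to \ov{h}$ is a split epimorphism, then so is $y \to h$, because $\cG(h,h) = \cC(h,h)$.

(i) Complete $\delta : h \to \Sigma^{2n}x$ to an angle $\Sigma^nx \to y^1 \to \cdots \to y^n \to h \xrightarrow{\delta} \Sigma^{2n}x$ in $\cX$. It gives an exact sequence $0 \to \ov{y^1} \to \cdots \to \ov{y^n} \to \ov{h} \to 0$. By Theorem \ref{thm:n-abelian} and Lemma \ref{lem:shift}(i), the last morphism splits. So $y^n \to h$ splits, and $\delta = 0$.

(ii) Complete $\delta : h \to \Sigma^nx$ to an angle $x \to y^1 \to \cdots \to y^n \to h \xrightarrow{\delta} \Sigma^nx$ in $\cX$. Since $\ov{\Sigma^{-n}h} = 0 = \ov{\Sigma^nx}$, it gives an exact sequence
\[
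  0 \to \ov{x} \to \ov{y^1} \to \cdots \to \ov{y^n} \to \ov{h} \to 0,
\]
and we let $\theta(\delta)$ be its class. Commutative squares extend to morphisms of angles, so $\theta$ is well defined and natural in $x$. It is additive, as is any natural transformation between the underlying set valued functors of two additive functors. If $\theta(\delta) = 0$, then $\ov{y^n} \to \ov{h}$ splits by Lemma \ref{lem:shift}(iii), so $\delta = 0$.

For surjectivity, let $\eta \in \Ext^n_{\cA}(\ov{h},\ov{x})$. A Yoneda class of positive degree is annihilated by a monomorphism out of its second argument. Since $\cG$ cogenerates, we can take this monomorphism to be $\ov{f}$ for some $f : x \to x^1$ in $\cX$. Choose an angle in $\cX$,
\begin{equation}
\label{equ:effacing}
  x = x^0 \xrightarrow{f} x^1 \to \cdots \to x^{n+1} \xrightarrow{\varphi} \Sigma^nx.
\end{equation}
Then $0 \to \ov{x^0} \to \cdots \to \ov{x^{n+1}} \to 0$ is exact, with class $\varepsilon$, say. Lemma \ref{lem:shift}(iii) gives $\eta = \varepsilon \circ \ov{\gamma}$ for some $\gamma : h \to x^{n+1}$. There is a morphism from the angle of $\varphi\gamma$ to \eqref{equ:effacing} with components $\id_x$ and $\gamma$. Hence $\theta(\varphi\gamma) = \varepsilon \circ \ov{\gamma} = \eta$.
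\end{proof}

\begin{Theorem}
\label{thm:gldim}
If $\cG$ is $n$-abelian, then $\gldim\cA \leqslant n$.
\end{Theorem}

\begin{proof}
We first show $\Ext^i_{\cA}(\cG,\cG) = 0$ for $i > n$, by induction. Assume that it holds in the degrees strictly between $n$ and $i$. Let $\eta \in \Ext^i_{\cA}(\ov{h},\ov{x})$ with $h \in \cH$ and $x \in \cX$. As in the preceding proof, choose an angle \eqref{equ:effacing} such that $\ov{f}$ is monic and annihilates $\eta$. The exact complex $\ov{x^\bullet}$ gives a spectral sequence
\[
  E_1^{pq} = \Ext^q_{\cA}(\ov{h},\ov{x^p}) \Rightarrow 0, \qquad 0 \leqslant p \leqslant n+1,
\]
with $\eta \in E_2^{0,i}$. By Lemma \ref{lem:hereditary}(ii), the row $q = n$ is the complex $\cC(h,\Sigma^nx^\bullet)$. The long exact sequence of \eqref{equ:effacing} and Lemma \ref{lem:hereditary}(i) show $E_2^{pn} = 0$ for $p \geqslant 1$. The other rows with $0 < q < i$ are zero, by Theorem \ref{thm:n-abelian} and the induction hypothesis.

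For $2 \leqslant r \leqslant n+1$, the differential $d_r$ maps $E_r^{0,i}$ to $E_r^{r,i-r+1}$. This is zero because $0 < i-r+1 < i$. There are no further differentials out of the column $p = 0$, and none into it. So $E_2^{0,i} = E_\infty^{0,i} = 0$, whence $\eta = 0$.

Induction on the length of a resolution of $b \in \cA$ now gives $\Ext^i_{\cA}(\cG,b) = 0$ for all $i > n$. Induction on the length of a coresolution of $a \in \cA$ then gives $\Ext^i_{\cA}(a,b) = 0$ for all $i > n$.
\end{proof}

\section{Existence of $n$-derived categories}
\label{sec:derived}

This section proves Theorem \ref{thm:D}. We drop Setup \ref{set:aisle} in favour of the following.

\begin{Setup}
\label{set:M}
In Sections \ref{sec:derived} and \ref{sec:triangulated}, we let $\cM$ be an arbitrary $n$-abelian category, viewed as an $n$-cluster tilting subcategory of an abelian category $\cB$. We set $\cD = \Db(\cB)$, and write $\cD^{\leqslant 0}$, $\cD^{[-n+1,0]}$, and so on for the subcategories defined by the standard t-structure.
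\hfill $\Box$
\end{Setup}

\begin{Lemma}
\label{lem:window}
Each $d \in \cD^{[-n+1,0]}$ is isomorphic to a complex $m^{-n+1} \to \cdots \to m^0$ with terms in $\cM$. In particular, $\cD^{[-n+1,0]} = \cM * \Sigma\cM * \cdots * \Sigma^{n-1}\cM$.
\end{Lemma}

\begin{proof}
Represent $d$ by a complex concentrated in degrees $-n+1, \ldots, 0$. Embed the first term in an object of $\cM$, replace the second by the pushout, and continue. This gives a quasi-isomorphic complex $\ell^{-n+1} \to \cdots \to \ell^{-1} \to b$ with $\ell^i \in \cM$ and $b \in \cB$. It is the cone of a chain map $\ell' \to b$, where $\ell'$ is a complex over $\cM$ in degrees $-n+2, \ldots, 0$.

Let $k \to b$ be a resolution by objects of $\cM$, with $k$ in degrees $-n+1, \ldots, 0$. It is exact under $\Hom(\cM,-)$ by Lemma \ref{lem:shift}(i), so $\ell' \to b$ lifts to a chain map $\ell' \to k$. The cone of the lift is the required complex. The last claim follows by hard truncation.
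\end{proof}

\begin{Proposition}
\label{pro:CM}
If $\gldim\cB \leqslant n$, then $\cC(\cM) = \add\{\, \Sigma^{in}\cM \,|\, i \in \BZ \,\}$ is an $n$-cluster tilting subcategory of $\cD$. Its objects are the finite sums $\bigoplus_i \Sigma^{in}m_i$ with $m_i \in \cM$.
\end{Proposition}

\begin{proof}
Write $\cC = \cC(\cM)$. Since $\Ext^j_{\cB} = 0$ for $j > n$, a complex whose cohomology is concentrated in degrees divisible by $n$ is the sum of its shifted cohomology objects. This gives the description of the objects. We also have $\Hom(\cC,\Sigma^j\cC) = 0$ for $1 \leqslant j \leqslant n-1$, so $\cC * \cC = \cC$.

By Lemma \ref{lem:window} and standard truncation, each object of $\cD$ lies in a finite $*$-product of factors $\Sigma^{kn+i}\cM$ with $0 \leqslant i \leqslant n-1$. The factors are ordered by decreasing $k$ and, for fixed $k$, by increasing $i$. If $\Sigma^{kn+i}\cM$ stands to the left of $\Sigma^{ln+j}\cM$ and $i > j$, then $k > l$, so
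\[
  \Hom(\Sigma^{ln+j}\cM,\Sigma^{kn+i+1}\cM) = \Ext_{\cB}^{(k-l)n+i-j+1}(\cM,\cM) = 0.
\]
Extensions between two such factors split, so the factors can be interchanged when they are adjacent. Sorting by the residue $i$ gives the first of the equalities
\[
  \cD = \cC * (\Sigma\cC * \cdots * \Sigma^{n-1}\cC) = (\Sigma^{-n+1}\cC * \cdots * \Sigma^{-1}\cC) * \cC,
\]
and the second follows by shifting.

Thus each $d \in \cD$ sits in triangles $c \to d \to e \to \Sigma c$ and $e' \to d \to c' \to \Sigma e'$, with $c,c' \in \cC$ and with $e,e'$ in the respective brackets. As $\Hom(\cC,e) = 0 = \Hom(e',\cC)$, the subcategory $\cC$ is functorially finite. If $\Hom(d,\Sigma^j\cC) = 0$ for $1 \leqslant j \leqslant n-1$, then $d \to e$ is zero and $d$ is a summand of $c$. If $\Hom(\cC,\Sigma^jd) = 0$ for these $j$, then $e' \to d$ is zero and $d$ is a summand of $c'$.
\end{proof}

\begin{Theorem}
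\label{thm:derived}
The category $\cM$ is equivalent to the heart of an aisle if and only if $\gldim\cB \leqslant n$. In this case it is the heart of the aisle $\cC^{\leqslant 0} = \cC(\cM) \cap \cD^{\leqslant 0}$ in $\cC(\cM)$.
\end{Theorem}

\begin{proof}
If $\cM$ is equivalent to a heart $\cG$, then $\cG$ is $n$-cluster tilting in $\cA$ and $\gldim\cA \leqslant n$, by Theorems \ref{thm:n-abelian} and \ref{thm:gldim}. Theorem \ref{thm:cluster_tilting}(iii) gives $\cB \simeq \cA$.

Conversely, assume $\gldim\cB \leqslant n$. Then $\cC(\cM)$ is $(n+2)$-angulated by Proposition \ref{pro:CM} and Theorem \ref{thm:GKO}. It has split idempotents because $\cD$ does, see \cite{BS}. Each of its objects is a sum $x \oplus c'$ with $x \in \cC^{\leqslant 0}$ and $\Hom(\cC^{\leqslant 0},c') = 0$. The inclusion of $x$ is a truncation, so $\cC^{\leqslant 0}$ is an aisle by Lemma \ref{lem:truncation}. It has $\cH = \cM$ and satisfies Theorem \ref{thm:C}(iii), so its heart is $\cM$.
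\end{proof}

\begin{Corollary}
\label{cor:hereditary_case}
Assume $\gldim\cM \leqslant n$. Then $\cU \mapsto \cX(\cU) = \add(\cU \cup \Sigma^n\cC^{\leqslant 0})$ is a bijection from the torsion classes in $\cM$ to the aisles between $\Sigma^n\cC^{\leqslant 0}$ and $\cC^{\leqslant 0}$. The heart of $\cX(\cU)$ is $n$-abelian if and only if $\cU$ is splitting.
\end{Corollary}

\begin{proof}
The first claim combines Theorems \ref{thm:bijection} and \ref{thm:derived} with Remark \ref{rmk:agree}.

For the second, an object of $\cX(\cU)$ has the form $u' \oplus \Sigma^nm \oplus b$ with $u' \in \cU$, $m \in \cM$, and $b \in \Sigma^{2n}\cC^{\leqslant 0}$. The $\Sigma^n\cX(\cU)$-truncations of the three summands are $0 \to u'$, the $n$-suspension of the torsion subobject $u \to m$, and $\id_b$. So Theorem \ref{thm:C}(iii) holds if and only if each $u \to m$ splits.
\end{proof}

For $\cM = \cM(\Lambda)$, the first claim is \cite[thm.\ 7.5]{Jo}. In this case, the second claim and \cite[thm.\ A]{BJS} show that $\cX(\cU)$ has an $n$-abelian heart if and only if $\cU$ is stable under the inverse $n$-Auslander--Reiten translation.

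\section{Torsion classes and t-structures in arbitrary global dimension}
\label{sec:triangulated}

We keep Setup \ref{set:M}, with no restriction on $\gldim\cB$. This section proves Theorem \ref{thm:E}. For a torsion class $\cU \subseteq \cM$, set
\[
  \cV(\cU) = \cD^{\leqslant -n} * \cU * \Sigma\cU * \cdots * \Sigma^{n-1}\cU.
\]
Write $0 \to tm \to m \to m/tm \to 0$ for the sequence of Lemma \ref{lem:torsion_Ext}. It is functorial in $m$, since there are no non-zero morphisms from $\cU$ to $m/tm$. Set
\[
  \cW = \{\, m/tm \,|\, m \in \cM \,\}, \qquad
  \cY(\cU) = \cW * \Sigma\cW * \cdots * \Sigma^{n-1}\cW * \cD^{\geqslant 1}.
\]

\begin{Lemma}
\label{lem:t-structure}
The subcategory $\cV(\cU)$ is the aisle of a t-structure on $\cD$. It is equal to $\{\, d \in \cD \,|\, \Hom(d,\cY(\cU)) = 0 \,\}$.
\end{Lemma}

\begin{proof}
Write $\cV = \cV(\cU)$ and $\cY = \cY(\cU)$. We have $\cV \subseteq \cD^{\leqslant 0}$ and $\cY \subseteq \cD^{\geqslant -n+1}$. For $i \geqslant 0$ and $j \leqslant n-1$, we also have $\Hom(\Sigma^i\cU,\Sigma^j\cW) = \Ext^{j-i}_{\cB}(\cU,\cW) = 0$. Hence
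\begin{equation}
\label{equ:orthogonal}
  \Hom(\Sigma^k\cV,\cY) = 0 \quad \mbox{for } k \geqslant 0.
\end{equation}
Represent an object of $\cD^{[-n+1,0]}$ by a complex $m^\bullet$ as in Lemma \ref{lem:window}. The exact sequence of complexes $0 \to tm^\bullet \to m^\bullet \to m^\bullet/tm^\bullet \to 0$ shows
\[
  \cD^{[-n+1,0]} \subseteq (\cU * \cdots * \Sigma^{n-1}\cU) * (\cW * \cdots * \Sigma^{n-1}\cW).
\]
Therefore $\cD = \cD^{\leqslant -n} * \cD^{[-n+1,0]} * \cD^{\geqslant 1} = \cV * \cY$.

Suppose $\Hom(d,\cY) = 0$, and take a triangle $v \to d \to y \to \Sigma v$ with $v \in \cV$ and $y \in \cY$. Then $y$ is a summand of $\Sigma v$, so $y = 0$ by \eqref{equ:orthogonal}, and $d \in \cV$. This proves the last claim. Together with \eqref{equ:orthogonal} it gives $\Sigma\cV \subseteq \cV$, and $\cD = \cV * \cY$ supplies the truncation triangles.
\end{proof}

\begin{Theorem}
\label{thm:triangulated}
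The assignment $\cU \mapsto \cV(\cU)$ is a bijection from the torsion classes in $\cM$ to the aisles $\cV \subseteq \cD$ which are adapted to $\cM$ and satisfy $\cD^{\leqslant -n} \subseteq \cV \subseteq \cD^{\leqslant 0}$. Its inverse is $\cV \mapsto \cV \cap \cM$.
\end{Theorem}

\begin{proof}
Let $\cV$ be any aisle with $\cD^{\leqslant -n} \subseteq \cV \subseteq \cD^{\leqslant 0}$, and write $(\cV^{\leqslant 0},\cV^{\geqslant 0})$ for its t-structure, so $\cV^{\leqslant 0} = \cV$. Taking orthogonals gives
\[
  \cV^{\geqslant n} \subseteq \cD^{\geqslant 0} \subseteq \cV^{\geqslant 0}.
\]
In particular, $\cM \subseteq \cV^{\geqslant 0}$. So $\cV$ is adapted to $\cM$ if and only if each $m \in \cM$ sits in a triangle
\begin{equation}
\label{equ:adapted}
  u \to m \to w \to \Sigma u \quad \mbox{with } u \in \cV \cap \cM \mbox{ and } w \in \cV^{\geqslant n}.
\end{equation}

Let $\cU$ be a torsion class and $\cV = \cV(\cU)$. We have $\Sigma^{n-1}\cW \subseteq \cY(\cU) \subseteq \cV^{\geqslant 1}$, so $\cW \subseteq \cV^{\geqslant n}$. Hence $tm \to m \to m/tm$ gives a triangle \eqref{equ:adapted}, and $\cV$ is adapted. If $m \in \cV \cap \cM$, then $m \to m/tm$ is zero, so $m \in \cU$. Thus $\cV \cap \cM = \cU$.

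Conversely, let $\cV$ be adapted and set $\cU = \cV \cap \cM$. In \eqref{equ:adapted}, the object $w$ lies in $\cV^{\geqslant n} \subseteq \cD^{\geqslant 0}$. It also lies in $\cD^{\leqslant 0}$, being the cone of a morphism in $\cB$. So $0 \to u \to m \to w \to 0$ is exact in $\cB$. Since $w \in \cV^{\geqslant n}$, we have $\Ext^i_{\cB}(\cU,w) = 0$ for $0 \leqslant i \leqslant n-1$. By Lemma \ref{lem:torsion_Ext}, the subcategory $\cU$ is a torsion class, and $w = m/tm$.

We have $\cV(\cU) \subseteq \cV$ because $\cV$ is closed under $\Sigma$ and extensions. Similarly, $\cY(\cU) \subseteq \cV^{\geqslant 1}$, and so Lemma \ref{lem:t-structure} gives $\cV \subseteq \cV(\cU)$.
\end{proof}

\begin{Remark}
If $\gldim\cM \leqslant n$, then $\cV(\cU) \cap \cC(\cM) = \cX(\cU)$. So in this case, intersection with $\cC(\cM)$ turns Theorem \ref{thm:triangulated} into the bijection of Corollary \ref{cor:hereditary_case}.
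\hfill $\Box$
\end{Remark}

\section{Example: A heart which is not $n$-abelian}
\label{sec:example}

Let $n = 2$, let $k$ be an algebraically closed field, and let $\Gamma$ be the path algebra of $1 \to 2 \to 3$ modulo the path of length two, as in \cite[exa.\ 6.2]{Jo}. The indecomposable objects of $\cM(\Gamma)$ form an exact sequence
\[
  0 \to x_0 \to x_1 \to x_2 \to x_3 \to 0,
\]
where $x_0$ is simple projective, $x_3$ is simple injective, and $x_1,x_2$ are projective and injective. Setting $x_{i+4} = \Sigma^2x_i$ lists the indecomposable objects of $\cC(\Gamma)$. The space $\Hom(x_i,x_j)$ is one dimensional for $j \in \{ i,i+1 \}$ and zero otherwise.

The subcategory $\add(x_0)$ is a non-splitting torsion class by \cite[thm.\ 9.1]{Jo}. The corresponding aisle and its $2$-suspension are
\[
  \cX = \add\{\, x_0,x_4,x_5,x_6,\ldots \,\}, \qquad
  \Sigma^2\cX = \add\{\, x_4,x_8,x_9,x_{10},\ldots \,\}.
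\]
The heart has the indecomposable objects $x_0,x_5,x_6,x_7$, and
\[
  \cG \simeq \fp(k) \times \fp(kA_2).
\]
Since $\cG$ is abelian, Remark \ref{rmk:intrinsic} and Auslander's formula \cite{A} give $\cA = \cG$. The angle $x_4 \to x_5 \to x_6 \to x_7 \to x_8$ induces the non-split sequence $0 \to \ov{x_5} \to \ov{x_6} \to \ov{x_7} \to 0$. So $\cG$ is not $2$-abelian by Theorem \ref{thm:n-abelian}. Neither is $\cH = \add\{\, x_0,x_6,x_7 \,\}$, in which $x_6 \to x_7$ is monic and epic but not invertible.

Theorem \ref{thm:bijection} still applies. A torsion class in the sense of Definition \ref{def:torsion_heart} is, in particular, a classic torsion class in $\cA$. The factor $\fp(kA_2)$ has five of these, and three must be discarded. The classes $\add(\ov{x_7})$ and $\add(\ov{x_6} \oplus \ov{x_7})$ violate (T1) for $g = \ov{x_5}$. The class $\add(\ov{x_5})$ satisfies (T1), but violates (T2) for $g = \ov{x_6}$. Hence (T2) cannot be omitted, and there are exactly four aisles between $\Sigma^2\cX$ and $\cX$:
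\[
  \Sigma^2\cX, \qquad \add(x_0,\Sigma^2\cX), \qquad \add\{\, x_4,x_5,x_6,\ldots \,\}, \qquad \cX.
\]

\end{document}
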